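# Fully dynamic k-center by a single induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bateni, Esfandiari, Jayaram and Mirrokni showed how to maintain a $(2+\varepsilon)$-approximate $k$-center clustering in any metric space, under insertions and deletions, in expected amortized time $O(\varepsilon^{-1}\log\Delta\cdot(k+\log n)\log n)$. We give a short, self-contained proof of a stronger statement: each individual update takes expected time $O(k\,\varepsilon^{-1}\log\Delta)$. The algorithm is a pair of mutually recursive procedures on linked lists. In expectation, a call with parameter $k$ does constant work and makes fewer than one call with parameter $k-1$.

## 1. Introduction

### The problem

Fix a metric space $(\mathcal X,d)$, an integer $k\ge1$ and $0<\varepsilon\le1$. A set $P\subseteq\mathcal X$ of active points starts empty and undergoes $M$ insertions and deletions. We write $P_t$ for the set after update $t$, and $n=\max_t|P_t|$. We must maintain at most $k$ centers and an assignment of each active point to a center. The cost is the largest distance from a point to its center, and $\mathrm{OPT}$ is the least possible cost.

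We use the model of [1]:

- The update sequence is fixed in advance (an oblivious adversary). The algorithm knows neither $n$ nor $M$.
- Distances between distinct active points lie in a known range $[r_{\min},r_{\max}]$. We put $\Delta=r_{\max}/r_{\min}$ and may assume $\Delta\ge2$.
- Evaluating a distance takes constant time, as does drawing or comparing random numbers (see the remark in Section 4).

Updates and queries name a point by a pointer to its record. Throughout, $L=\varepsilon^{-1}\log\Delta$.

### Previous results

Chan, Guerquin and Sozio [3] maintained a $(2+\varepsilon)$-approximation in expected amortized time $O(k^2L)$. The main theorem of [1], published as part of [2], made the dependence on $k$ linear.

> **Theorem A** ([1, Theorem 1]). A $(2+\varepsilon)$-approximation can be maintained with amortized update time $O(L(k+\log n)\log n)$ in expectation, and $O(L(k+\log n)\log n\log\delta^{-1})$ with probability $1-\delta$, for any $\delta\in(0,\frac12)$.

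The same papers prove an $\Omega(k)$ lower bound on the update time.

The proof of Theorem A maintains a prefix of a random greedy maximal independent set. It uses a priority queue of deferred vertices, active and inactive leaders, and a deliberately out-of-date assignment of vertices to leaders. An amortized argument charges changes of leader to changes of *eliminator*, the earliest independent-set vertex in a vertex's closed neighbourhood. The proof then invokes a theorem of Behnezhad, Derakhshan, Hajiaghayi, Stein and Sudan [4, Theorem 3], that a vertex update changes $O(\log n)$ eliminators in expectation.

I know of no other proof of Theorem A and no improvement of its bound. Bhattacharya et al. [5] give a simpler algorithm with constant recourse, but its approximation ratio is $20$ and it uses [4] as a black box. Grilnberger and Skarlatos [6] obtain $\tilde O(k)$ worst-case time against an adaptive adversary, with ratio $O(1)$.

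### What is new

> **Theorem 1.**
>
> **(a)** There is an algorithm that always maintains a clustering of cost at most $(2+\varepsilon)\mathrm{OPT}$ and spends expected time $O(kL)$ on each update.
>
> **(b)** With a restart rule added, its amortized update time is $O(kL)$ in expectation. For every $\delta\in(0,\frac12)$, it is also $O(kL\log\delta^{-1})$ with probability at least $1-\delta$. The rule does not depend on $\delta$.
>
> Both versions return the center of a given point in $O(1)$ time and list its cluster $C$ in $O(|C|)$ time.

Part (b) implies Theorem A in full and removes all dependence on $n$. Part (a) also removes the amortization.

The new ingredient is the update procedure of Section 2. Its analysis is one induction (Lemma 3), which replaces both the amortized analysis of [1] and the theorem imported from [4]. No result from the literature is assumed.

### Sources of the ideas

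The reduction to threshold graphs is due to Hochbaum and Shmoys [7]. A list of $k$ clusters plus a remainder is the representation used in [3]. Random ranks for this problem, and the restart argument of Section 4, come from [1].

Censor-Hillel, Haramaty and Karnin [8] proved that a vertex update changes the random greedy independent set by at most one vertex in expectation. Shaikh [9, Lemma 3] reproves this by conditioning on the first vertex and, when that is the updated vertex, removing its neighbours one at a time. Our Lemma 3 uses the same three-case count. Those results bound the size of the change, not the time needed to find it. Our contribution is to run the recursion as an algorithm, truncate it at $k$ centers, and show that each level costs constant expected time.

## 2. Maintaining the first k greedy clusters

Fix a simple undirected graph in which adjacency can be tested in constant time. Let $N[v]$ consist of $v$ and its neighbours. The vertices have distinct *ranks*, and the *first* vertex of a set is the one of least rank.

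### The structure

For a finite vertex set $S$ and an integer $k\ge0$, define a list $D_k(S)$ as follows.

- If $k=0$ or $S=\emptyset$, then $D_k(S)$ has a single entry, the *remainder* $S$.
- Otherwise, let $c$ be the first vertex of $S$. Then $D_k(S)$ consists of the *cluster* $S\cap N[c]$, with *center* $c$, followed by the *tail* $D_{k-1}(S\setminus N[c])$.

So $D_k(S)$ partitions $S$ into at most $k$ nonempty clusters and a remainder. A center has no neighbour in a later cluster or in the remainder. If the remainder is nonempty, there are exactly $k$ centers, and adding any remainder vertex to them shows:

$$\text{if the remainder is nonempty, then $S$ contains $k+1$ pairwise non-adjacent vertices.}\tag{1}$$

We store $D_k(S)$ as a linked list whose entries are doubly linked lists of vertices. Each vertex points to its own cell and to the entry containing it. Thus a vertex can be added, removed or moved in constant time.

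For $k\ge1$, each of the following takes time $O(|S|+1)$.

- **Shrink** turns $D_k(S)$ into $D_{k-1}(S)$. If there is a $k$-th cluster, dissolve it into the remainder.
- **Grow** turns $D_{k-1}(S)$ into $D_k(S)$. If the remainder is nonempty, move its first vertex and that vertex's neighbours in the remainder into a new last cluster.

In particular, $k$ calls to Grow build $D_k(S)$ from scratch in time $O(k(|S|+1))$.

### The algorithm

Let $V$ be a finite vertex set, let $v\in V$, and put

$$S=V\setminus\{v\},\qquad F=S\cap N[v].$$

The procedure $\mathrm{Insert}_k(v)$ turns $D_k(S)$ into $D_k(V)$, and $\mathrm{Delete}_k(v)$ does the reverse. Both work in place.

Let $w$ be the first vertex of $V$. For $k\ge1$ we find $w$ in constant time, by comparing $v$ with the first stored center if there is one.

```
Insert_k(v):
 0. if k = 0:                    add v to the remainder
 1. else if w is adjacent to v:  add v to the first cluster
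 2. else if w ≠ v:               Insert_{k-1}(v) on the tail
 3. else:
      find F by scanning S, then Shrink            // now D_{k-1}(S)
      for u in F, in random order: Delete_{k-1}(u) // now D_{k-1}(S \ F)
      prepend the cluster F ∪ {v} with center v    // now D_k(V)

Delete_k(v):
 0. if k = 0:                    remove v from the remainder
 1. else if w is adjacent to v:  remove v from the first cluster
 2. else if w ≠ v:               Delete_{k-1}(v) on the tail
 3. else:
      detach the first cluster, which is F ∪ {v}   // now D_{k-1}(S \ F)
      for u in F, in random order: Insert_{k-1}(u) // now D_{k-1}(S)
      Grow                                         // now D_k(S)
```

"In random order" means that we copy $F$ to an array and shuffle it uniformly with fresh randomness, in linear time. This makes the order of the recursive calls independent of the ranks, which the stored order of a list need not be.

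**Lemma 2.** *Both procedures are correct.*

*Proof.* We use induction on $k$. The case $k=0$ is clear, so let $k\ge1$.

If $w\ne v$, then $w$ is the first center of both $D_k(S)$ and $D_k(V)$. In case 1, the two tails are equal and the first clusters differ only in $v$. In case 2, the first clusters are equal. The tails are $D_{k-1}(S\setminus N[w])$ and $D_{k-1}(V\setminus N[w])$, whose vertex sets differ only in $v$, so the induction hypothesis applies.

If $w=v$, then $D_k(V)$ is by definition the cluster $F\cup\{v\}$ followed by $D_{k-1}(S\setminus F)$. Applying the induction hypothesis to each call in the loop verifies the comments in case 3. ∎

**Lemma 3.** *Fix $V$ and $v\in V$, and suppose the ranks order $V$ uniformly at random. Then $\mathrm{Insert}_k(v)$ and $\mathrm{Delete}_k(v)$ each take expected time $O(k+1)$.*

*Proof.* Charge a call one unit, plus $|V|$ further units if it is in case 3, where $V$ is that call's own vertex set. Up to a constant factor, this covers all its work outside recursive calls. We show by induction on $k$, for both procedures and all $V$ and $v$, that the expected total charge of a call and its descendants is at most $2k+1$.

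For $k=0$ the charge is $1$. Let $k\ge1$, $m=|V|$ and $f=|F|$. Since $w$ is uniform in $V$, the cases are as follows.

| Case | Probability | Own charge | Recursive calls |
|---|---|---|---|
| 1: $w\in F$ | $f/m$ | $1$ | $0$ |
| 2: $w\in S\setminus F$ | $(m-1-f)/m$ | $1$ | $1$ |
| 3: $w=v$ | $1/m$ | $1+m$ | $f$ |

The call's own expected charge is $2$, and its expected number of recursive calls is

$$\frac{m-1-f}{m}+\frac fm=\frac{m-1}{m}<1 .$$

Now condition on $w$ and, in case 3, on the shuffled order of $F$. This fixes the vertex set and the updated vertex of each of these recursive calls. Each such set is contained in $V\setminus\{w\}$, whose rank order is still uniform under the conditioning.

By induction, each recursive call has conditional expected total charge at most $2k-1$. By linearity of expectation, which requires no independence between the calls, the expected total charge is at most

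$$2+\frac{m-1}{m}\,(2k-1)\le 2k+1. \qquad ∎$$

## 3. Proof of Theorem 1(a)

Let $r_j=(1+\varepsilon/2)^{j-1}r_{\min}$ for $j=0,1,\dots,J$, where $J=O(L)$ is the least index with $r_J\ge r_{\max}$. Let $G_j$ be the graph that joins distinct points at distance at most $r_j$.

Give each point an independent uniform rank in $[0,1]$ when it is inserted. Maintain $D_k(P)$ in every $G_j$ using the procedures above. After each update, find the least $j$ whose remainder is empty, and use its clusters as the solution. Such a $j$ exists because $G_J$ is complete on $P$. The stored pointers and lists answer both kinds of query in the stated time.

**Approximation.** If $j=0$, every cluster is a singleton because $r_0<r_{\min}$, so the cost is $0$.

If $j\ge1$, then (1) applied to $G_{j-1}$ gives $k+1$ active points at pairwise distance greater than $r_{j-1}$. In any solution two of them share a center, so $r_{j-1}\le2\,\mathrm{OPT}$ by the triangle inequality. Our cost is at most

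$$r_j=(1+\varepsilon/2)\,r_{j-1}\le(2+\varepsilon)\,\mathrm{OPT}.$$

**Time.** Consider update $t$. By Lemma 2, each stored list is $D_k(P_{t-1})$, whatever the history. The update sequence is fixed in advance, so the set $V=P_{t-1}\cup P_t$ and the updated point $v$ are fixed, and the ranks order $V$ uniformly. Lemma 3 gives expected time $O(k)$ for each of the $J+1$ graphs. Finding $j$ takes time $O(L)$, so the total is $O(kL)$. ∎

## 4. Proof of Theorem 1(b)

Let $B=\Theta(kL)$ be an upper bound, from part (a), on the expected number of steps in one update. Keep a separate list of the active points, and count the steps spent since the last restart ended (initially, since the start).

**Restart rule.** If the count exceeds $2Bt$ during update $t$, abandon that update, draw fresh ranks for $P_t$, and build all the lists $D_k(P_t)$ from scratch.

Restarts do not affect correctness. Since $|P_t|\le t$, a restart at time $t$ costs $O(Bt)$, including the counted steps that led to it. The steps after the last restart cost $O(BM)$. For $i\ge0$, let $R_i$ be the number of restarts at times in $(M/2^{i+1},\,M/2^i]$. The total time is then

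$$O\Big(BM\Big(1+\sum_{i\ge0}2^{-i}R_i\Big)\Big).\tag{2}$$

Condition on a restart at time $t$ and on everything before the new ranks are drawn. By the time analysis of part (a), the updates in $(t,2t]$ would take at most $Bt$ steps in expectation if run without interruption. Another restart among them requires more than $2Bt$ steps, so by Markov's inequality it has probability at most $\frac12$.

If $t$ lies in the $i$-th interval, the rest of that interval lies in $(t,2t]$. Hence

$$\Pr[R_i>s]\le2^{-s}\qquad\text{for all integers } s\ge0 .$$

In particular $\mathbf E[R_i]\le2$, so (2) has expectation $O(BM)$.

Finally, let $\ell=\lceil\log_2\delta^{-1}\rceil$. The probability that $R_i>i+1+\ell$ for some $i$ is at most $\sum_{i\ge0}2^{-i-1-\ell}\le\delta$. Outside this event,

$$\sum_{i\ge0}2^{-i}R_i\le\sum_{i\ge0}2^{-i}(i+1+\ell)=4+2\ell,$$

so (2) is $O(BM\log\delta^{-1})$. Dividing by $M$ gives both amortized bounds. ∎

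**Remark.** Real-valued ranks are not needed to recover Theorem A, since only their relative order is used. One can keep the active points in a balanced tree with subtree sizes, insert each new point at a uniformly random position, and compare positions in $O(\log n)$ time. This multiplies the update times in Theorem 1 by $O(\log n)$, which is still within the bounds of Theorem A.

## References

1. M. Bateni, H. Esfandiari, R. Jayaram, V. Mirrokni. *Optimal fully dynamic k-centers clustering.* arXiv:2112.07050, 2021.
2. M. Bateni, H. Esfandiari, H. Fichtenberger, M. Henzinger, R. Jayaram, V. Mirrokni, A. Wiese. *Optimal fully dynamic k-center clustering for adaptive and oblivious adversaries.* SODA 2023. arXiv:2303.11843.
3. T-H. H. Chan, A. Guerquin, M. Sozio. *Fully dynamic k-center clustering.* WWW 2018.
4. S. Behnezhad, M. Derakhshan, M. Hajiaghayi, C. Stein, M. Sudan. *Fully dynamic maximal independent set with polylogarithmic update time.* FOCS 2019. arXiv:1909.03478.
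5. S. Bhattacharya, M. Costa, E. Farokhnejad, S. Lattanzi, N. Parotsidis. *Almost optimal fully dynamic k-center clustering with recourse.* ICML 2025. arXiv:2410.11470.
6. M. Grilnberger, A. Skarlatos. *Adaptive fully dynamic k-center clustering with (near-)optimal worst-case guarantees.* arXiv:2604.01726, 2026.
7. D. S. Hochbaum, D. B. Shmoys. *A unified approach to approximation algorithms for bottleneck problems.* Journal of the ACM 33(3), 1986.
8. K. Censor-Hillel, E. Haramaty, Z. Karnin. *Optimal dynamic distributed MIS.* PODC 2016. arXiv:1507.04330.
9. M. Shaikh. *Variance of random greedy independent sets in triangle-free graphs.* arXiv:2609.14826, 2026.
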